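\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\id}{\mathsf{1}}

\begin{document}

\title{A Monte Carlo Fluid with a Provable Growth Law --- Stokes Correlations,
Coalescence Cascades and $t^{1/2}$ Coarsening of a Symmetric Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We introduce a Monte Carlo scheme for a viscous two-dimensional binary fluid in
which droplets are carried by random incompressible eddies and merge on contact.
Their displacements have the long-range correlations of thermal Stokes flow. We
prove that the domain size, measured by the interface density or by the first
zero of the correlation function, lies between two constant multiples of
$(k_BTt/\eta)^{1/2}$, uniformly in the system size. The result holds for every
area fraction below $3/(4\sqrt2)=0.530\ldots$, and so covers the 50-50 mixture.
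This range is nearly optimal: above $\pi/(4\sqrt2)=0.555\ldots$, a cascade of
mergers can produce a macroscopic droplet at once. In three dimensions such a
cascade exists already above $\pi/12$.
\end{abstract}

\maketitle

Our knowledge of late-time domain growth in two-dimensional binary fluids rests
largely on simulations and scaling arguments. Kumar and Rao \cite{KR} devised a
Monte Carlo (MC) dynamics of tethered hard spheres, and measured a growth
exponent $0.48\pm0.03$ in a viscous 50-50 mixture. An exponent $1/2$ is commonly
attributed to the diffusion and coalescence of droplets \cite{BS,SGG}, through a
mean-field estimate which treats the droplets as dilute and independent. In a
symmetric mixture they are neither. The flow correlates their motion at all
distances. Moreover the product of one merger may overlap a neighbour, and so
start a cascade which costs no diffusion time. The mean-field estimate gives no
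reason why such cascades should stop.

To our knowledge, rigorous work has not reached this regime. The Smoluchowski
equation has been derived for independent planar Brownian particles in a dilute
limit \cite{HR}. The method of Kohn and Otto bounds the growth in deterministic
field theories, with or without flow, from one side and on time average
\cite{KO,BOS}. For lattice cluster aggregation in $d\ge2$, recent work gives
conditions for the absence of infinite clusters and leaves the growth law
open \cite{BPSS}.

In this Letter we construct an MC scheme at the level of droplets, and prove its
$t^{1/2}$ law from both sides, at each late time, up to and beyond the symmetric
composition. The scheme combines the standard merger rule \cite{Meakin} with a
planar version of the wavelet moves of Dyer and Ball \cite{DB}. As in
Ref.~\cite{BOS}, we follow the coarsening through a transport cost. The new
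ingredient is a weighting of this cost which no merger can increase.

The minority phase consists of finitely many discs in a periodic square of side
$L$. They have centres $x_i$, radii $r_i$ and areas $m_i=\pi r_i^2$, with
$\sum_im_i=\phi L^2$. We take $\phi<\pi/4$, so that $r_i<L/2$. There are two
kinds of move. A {\it merger} replaces two discs which touch or overlap by one
disc of the same total area, placed at their centre of mass. Mergers take no time
and are repeated until all discs are disjoint. When several are possible, the
next is chosen by an arbitrary rule depending on the configuration. The initial
discs may touch, in which case mergers begin at $t=0$.

For the {\it eddy moves}, fix a smooth radial function $\theta(y)$ which vanishes
for $|y|\ge1/2$. Put $u(y)=\theta(y)y^\perp$, and normalize $\theta$ so that
$\int u\otimes u\,d^2y=\id$. An eddy with centre $z$, diameter $\lambda\le L/2$
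and sense $\pm$ turns each point $x$ about $z$ through the angle
$\pm\epsilon\,\theta((x-z)/\lambda)$. This map preserves area. We apply it to the
centres of the droplets with $r_i\le\lambda$, and then perform any mergers.
Eddies of each sense arrive as a Poisson process of rate
\begin{equation}
d\nu=D\,\epsilon^{-2}\lambda^{-5}\,d^2z\,d\lambda .
\end{equation}
Eddies smaller than every droplet do nothing, so the effective rate is finite.
The step size $\epsilon$ will be small but fixed. Below, $c$ and $C$ are positive
constants which depend only on $\theta$ and $\phi$ and may change from line to
line. Angular brackets denote expectations.

An eddy displaces $x$ by $\Delta(x)=\lambda\,v((x-z)/\lambda)$, where
$v=\pm\epsilon u+\epsilon^2v_1$ is odd, and $v_1$ and its gradient are bounded
uniformly in $\epsilon\le1$. Thus $|\Delta|\le C\epsilon\lambda$,
$|\nabla\Delta|\le C\epsilon$ and $\int\Delta(x)\,d^2z=0$. Since $\Delta$ vanishes
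outside an area of order $\lambda^2$,
\begin{equation}
\int_{\lambda_1\le\lambda\le\lambda_2}|\Delta(x)|^2d\nu\le CD\ln\frac{\lambda_2}{\lambda_1},
\qquad
\int_{\lambda\ge\lambda_1}|\Delta(x)-\Delta(x')|^2d\nu\le CD\,\frac{|x-x'|^2}{\lambda_1^2}.
\label{eddy}
\end{equation}
The contribution of $\epsilon^2v_1$ alone obeys the same bounds with an extra
factor $\epsilon^2$.

Do these moves reproduce the thermal motion of a viscous liquid? Let
$B(\xi)=\int u(y+\xi)\otimes u(y)\,d^2y$, which vanishes for $|\xi|\ge1$. By
isotropy, $B$ has a longitudinal eigenvalue $\beta(s)$, where $s=|\xi|$. By
incompressibility its transverse eigenvalue is $\beta+s\beta'$. Also
$\beta\le\beta(0)=1$. To leading order in $\epsilon$, one droplet has diffusion
coefficient $D\ln(L/2r_i)$. Two droplets with separation $\xi$ and distance
$\rho=|\xi|$ have the cross-diffusion tensor
\begin{equation}
D\int_{2\rho/L}^1B(s\hat\xi)\frac{ds}{s}
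=D\Big[\Big(\ln\frac L\rho+{\rm const}\Big)\id+\hat\xi\otimes\hat\xi+O(\rho^2/L^2)\Big].
\end{equation}
This is $k_BT$ times the planar Oseen tensor for viscosity $\eta$, if we set
$D=k_BT/4\pi\eta$.

We shall need one consequence for the relative motion of a pair. Let
$r_i+r_j<\rho\le L/4$, and put $\omega=\ln(\rho^2/r_ir_j)\ge\ln4$. An eddy changes
$\xi$ by a vector $\zeta$, with $\int\zeta\,d\nu=0$ and
$|\zeta|\le C\epsilon\rho$. Eddies with $\lambda<\rho$ move at most one of the two
centres, while those with $\lambda\ge\rho$ act on both. Using (\ref{eddy}) for the
error,
\[
\int\zeta\otimes\zeta\,d\nu=2D\,[\Gamma+O(\epsilon\omega)],\qquad
\Gamma=\omega\,\id+2\int_{2\rho/L}^1[\id-B(s\hat\xi)]\frac{ds}{s}.
\]
Hence $\Gamma_\parallel\ge\omega$, and
$\Gamma_\perp=\Gamma_\parallel+2\beta(2\rho/L)\le\Gamma_\parallel+2$. It follows
that $\frac52\Gamma_\parallel-\Gamma_\perp\ge\frac32\omega-2\ge\omega/20$. The
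quadratic term in the expansion of $|\xi+\zeta|^{-3/2}$ is
$\frac34\rho^{-7/2}(\frac52\zeta_\parallel^2-\zeta_\perp^2)$, and the remainder is
$O(\epsilon\rho^{-7/2}|\zeta|^2)$. So there is an $\epsilon_0$, depending only on
$\theta$, such that for $\epsilon\le\epsilon_0$ we have $|\zeta|\le\rho/2$ and
\begin{equation}
\int\big(|\xi+\zeta|^{-3/2}-\rho^{-3/2}\big)\,d\nu\ \ge\ cD\rho^{-7/2}.
\label{pair}
\end{equation}
We assume $\epsilon\le\epsilon_0$ from now on.

We now turn to phase ordering. Call a random initial state
{\it $(\delta,\ell_0)$-mixed} if the box can be cut, in a way that may depend on
the state, into rectangles $Q$ with two properties. First, the droplets centred in
$Q$ have total area $f_Q|Q|$, with $|f_Q-\phi|\le\delta$. Second,
$\av{\sum_Q|Q|\,({\rm diam}\,Q)^2}\le\ell_0^2L^2$.

This includes a quench from infinite temperature. Place a fixed number of discs
of diameter $a$ at random on a $2^n\times2^n$ lattice of spacing $a$. Starting
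from the whole box, quarter each square as long as all four quarters have area
fraction within $\delta$ of $\phi$. By Hoeffding's inequality for sampling without
replacement \cite{Hoeffding}, a given point ends in a square of side $s>a$ with
probability at most $8e^{-c\delta^2s^2/a^2}$. Summing over dyadic $s$ shows that
we may take $\ell_0=Ca/\delta$, independently of $L$.

Let $\chi$ be the indicator function of the droplet phase, and let $g(r,t)$ be the
circular average over $|\xi|=r$ of
$L^{-2}\av{\int[\chi(x)-\phi][\chi(x+\xi)-\phi]\,d^2x}$. As in Ref.~\cite{KR}, the
domain size $R(t)$ is the first zero of $g$. The total interface length is
$2\pi S$, where $S=\sum_ir_i$. Our main result is the following.

\medskip
\noindent{\bf Theorem.} {\it Let $0<\phi<\phi_*=3/(4\sqrt2)$. There is a
$\delta>0$, depending only on $\theta$ and $\phi$, with the following property.
For every $L$, every merger rule, every $(\delta,\ell_0)$-mixed initial state and
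every time $t$ with $\ell_0\le\ell\le L$, where $\ell=\sqrt{Dt}$,
\begin{gather}
\frac c\ell\le\frac{\av S}{L^2}\le\frac C\ell,\qquad
c\ell^2\le\frac{\av{\sum_im_i^2}}{L^2}\le C\ell^2,\label{T1}\\
c\ell\le R(t)\le C\ell,\label{T2}\\
c\,r/\ell\le g(0,t)-g(r,t)\le C\,r/\ell\qquad(0\le r\le c\ell).\label{T3}
\end{gather}}

Equation (\ref{T3}) is Porod's law in two-sided form. No logarithm appears in any
of these bounds, although the diffusion coefficient of a single droplet diverges
with $L$.

We first show that the interface cannot survive too long. For any initial state,
we claim that
\begin{equation}
\av{S(t)}/L^2\le C(Dt)^{-1/2}+C/L .
\label{Sbound}
\end{equation}
Fix a configuration of disjoint discs. If droplet $i$ later belongs to a droplet
of area $M_i$, then the value of $S$ at that later time is
$\sum_ir_i(m_i/M_i)^{1/2}$. So $S$ never increases, and each droplet which has
{\it doubled}, meaning $M_i\ge2m_i$, has lowered it by at least $r_i/4$.

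Order the radii as $r_1\ge r_2\ge\cdots$, and note that $r_k\le Lk^{-1/2}$. Set
$A=4^7$, $k_0=(16A)^2$ and $S_0=4Lk_0^{1/2}$, and suppose that $S\ge S_0$. The
droplets with $k\ge k_0$ then carry at least half of $S$. Choose $k\ge k_0$ to
maximize $r_kk^{11/10}$, and call the maximum $H$. Then
\begin{equation}
S\le2\int_0^\infty\min(Ls^{-1/2},Hs^{-11/10})\,ds=24\,L^{1/6}H^{5/6}.
\label{interp}
\end{equation}
Cut the box into $\lfloor\sqrt{k/2}\rfloor^2$ equal squares, and pair off the $k$
largest droplets within each square. At most $k/2$ are left over. We obtain at
least $k/4$ disjoint pairs, each at distance at most $h=4L/\sqrt k$. Note that
$Ah\le L/4$.

Follow one such pair $i,j$, and let $\rho$ be the distance between the centres of
the droplets that contain them. Stop at the first time $t_*$ at which one of the
two has doubled or $\rho>Ah$. If the two merge, the smaller one doubles. Define
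\[
V=\Big(\frac{M_iM_j}{m_im_j}\Big)^9\rho^{-3/2}\quad\text{before doubling},\qquad
V=4^9r_k^{-3/2}\quad\text{at doubling}.
\]
The first factor compensates for the recoil caused by absorbing smaller droplets.
Indeed, immediately after an eddy and before the mergers, the distance is some
$\rho_->(r_i+r_j)/2\ge r_k$. Hence $V$ increases if the mergers produce a
doubling. Otherwise, each absorption which takes $M_i$ to $M_i'$ shifts the centre
by at most $2\sqrt2\,r_i(1-M_i/M_i')\le2\sqrt2\,r_i\ln(M_i'/M_i)$, and likewise
for $j$. If all the mergers together multiply $M_iM_j$ by $X$, the new distance is
therefore at most $\rho_-(1+4\sqrt2\ln X)\le\rho_-X^6$. So mergers never lower
$V$.

By (\ref{pair}), the drift of $V$ before $t_*$ is at least
$cDV/\rho^2\ge V/\tau$, where $\tau$ is a fixed multiple of $h^2/D$. Thus
$e^{-t/\tau}V$, stopped at $t_*$, is a bounded submartingale. Initially
$V\ge h^{-3/2}$, while at an exit without doubling
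$V\le4^9(Ah)^{-3/2}=h^{-3/2}/8$. Optional stopping gives
\[
\av{e^{-t_*/\tau};\ \text{doubling at }t_*}\ge c\,(r_k/h)^{3/2}.
\]
The left side is a lower bound on the probability of a doubling before an
independent exponential time of mean $\tau$. Summing over the pairs, which need
not be independent, the expected fall of $S$ during this exponential time is at
least
\begin{equation}
c\,k\,r_k(r_k/h)^{3/2}\ge c\,\tau D\,H^{5/2}L^{-7/2}\ge c\,\tau D\,S^3L^{-4},
\label{fall}
\end{equation}
where the last step is (\ref{interp}). Since $S$ is nonincreasing, $\tau S^3$ is
at least the expected integral of $S^3$ over the same interval.

Start this procedure at time $t$, and restart it at the end of each exponential
interval as long as $S\ge S_0$. Given the initial state, the means $\tau$ are
bounded below, so the intervals cannot accumulate. Put
$\sigma(t)=L^{-2}\av{S(t);\,S(t)\ge S_0}$, which is nonincreasing. Adding the
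inequalities (\ref{fall}) and using Jensen's inequality gives
\[
\Phi(t):=D\int_t^\infty\sigma^3\,dt'\le C\sigma(t).
\]
Hence $-\Phi'\ge cD\Phi^3$, and $\Phi(t)\le C(Dt)^{-1/2}$. Finally
$\frac12Dt\,\sigma(t)^3\le\Phi(t/2)$, so $\sigma(t)\le C(Dt)^{-1/2}$. Since
$\av S/L^2\le\sigma+S_0/L^2$, this proves (\ref{Sbound}).

Next we show that the droplets cannot grow too fast. The idea is to record the
region from which each droplet has drawn its material. Put
$\phi_1=(\phi+\phi_*)/2$, and assume $\delta\le\min(\phi/2,\phi_1-\phi)$. No
constant below depends on $\delta$, which is fixed only at the end. Let $f=f_Q$ on
each rectangle $Q$, and $d\mu=f\,d^2y$. Divide each $Q$ into {\it cells} $A_i$,
one for each droplet centred in $Q$, with $\mu(A_i)=m_i$. When two droplets merge,
we unite their cells.

Large eddies displace everything by a distance that grows with $L$, so we let them
carry the cells as well. Fix the observation time $t$, and with it $\ell$. Let
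$Y(y)$ be the image of $y$ under all eddies so far with $\lambda\ge\ell$. The map
$Y$ is an area-preserving bijection of the box. For $y\in A_i$ we keep an offset
$Z(y)\in\mathbb R^2$ such that $Y(y)=x_i+Z(y)$ modulo the periods. Initially
$Z=y-x_i$. At each move, we add to $Z$ the displacement of $Y(y)$ and subtract the
displacement of the droplet centre. We write $\|Z\|^2=\int|Z|^2d\mu$.

Let $\bar Z_i$ and $\mathsf T_i$ be the mean and the covariance matrix of $Z$ on
$A_i$, under $\mu/m_i$. For a constant $K>1$ to be chosen, define
\[
J_i=\big({\rm tr}\,\mathsf T_i+K|\bar Z_i|^2\big)/r_i^2,\qquad b=1/(2\phi_1).
\]
Since $Y$ preserves area and $f\le\phi_1$, the law of $Z$ on $A_i$ has density at
most $\phi_1/m_i$. Under this constraint the second moment is least for a uniform
disc, so ${\rm tr}\,\mathsf T_i\ge br_i^2$. The same holds after a linear map of
unit determinant which makes $\mathsf T_i$ isotropic, so
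$4\det\mathsf T_i\ge b^2r_i^4$. Let $N(\mathsf T)$ be the absolute difference of
the two eigenvalues, which is a seminorm on symmetric matrices. Since
$N^2=({\rm tr})^2-4\det$, we have
\begin{equation}
J_i\ge b,\qquad N(\mathsf T_i)\le r_i^2\,(J_i^2-b^2)^{1/2}.
\label{shape}
\end{equation}
The hypothesis $\phi<\phi_*$ gives $b^2>8/9$. We fix $K$ so large that
$\kappa=K/(K-1)$ satisfies $\kappa\le6/5$ and $\gamma_0:=b^2-8\kappa^2/9>0$.

Consider a merger of droplets 1 and 2 into a droplet of radius $r$. Let their
shares of the area be $a_1\ge a_2$, and put $p=a_1a_2\le1/4$. Their separation
$d=x_1-x_2$ obeys $|d|^2\le(r_1+r_2)^2=r^2(1+2\sqrt p)$. The merger adds $a_2d$ to
$Z$ on $A_1$ and $-a_1d$ on $A_2$. With $e=\bar Z_1-\bar Z_2$ taken before the
merger, the new cell has mean $a_1\bar Z_1+a_2\bar Z_2$, and
\begin{align}
\mathsf T&=a_1\mathsf T_1+a_2\mathsf T_2+p\,(d+e)\otimes(d+e),\label{Tmerge}\\
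J&=a_1^2J_1+a_2^2J_2+2p\,\hat J,\qquad
\hat J=\frac{|d+e|^2-K|e|^2}{2r^2}\le\kappa\Big(\frac12+\sqrt p\Big).\label{Jmerge}
\end{align}
The last inequality follows by maximizing over $e$. The three weights in
(\ref{Jmerge}) add up to one.

If $\phi<1/2$, we could take $\kappa<b$, and $\hat J$ would lie strictly below
$J_1$ and $J_2$. This just misses the symmetric mixture. To go further, we use the
fact that the last term of (\ref{Tmerge}) has rank one, so that the three cells
cannot all be round. Let $J_*=\max(J,J_1,J_2)$. Applying $N$ to (\ref{Tmerge}) and
using (\ref{shape}),
\[
2p\hat J\le p|d+e|^2/r^2\le(1+a_1^2+a_2^2)(J_*^2-b^2)^{1/2}
=2(1-p)(J_*^2-b^2)^{1/2}.
\]
For $\hat J\ge0$ this gives, with $s=\sqrt p$,
\begin{equation}
J_*^2-\hat J^2\ \ge\ b^2-\hat J^2\,\frac{1-2p}{(1-p)^2}
\ \ge\ b^2-\kappa^2\,\frac{(\frac12+s)^2(1-2s^2)}{(1-s^2)^2}\ \ge\ \gamma_0 .
\label{gap}
\end{equation}
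For the last step, half the logarithmic derivative of the final fraction is
\[
\frac2{1+2s}-\frac{2s^3}{(1-2s^2)(1-s^2)}\ge1-\frac23\qquad(0\le s\le\tfrac12),
\]
so the fraction is largest at $s=1/2$, where it equals $8/9$. This is the origin
of the number $\phi_*$.

Put $\gamma=\min\{1/10,\ (36/25+\gamma_0)^{1/2}-6/5\}$. For $0\le\hat J\le6/5$,
Eq.~(\ref{gap}) gives $J_*\ge\hat J+\gamma$. As $J$ is a weighted mean of $J_1$,
$J_2$ and $\hat J$, it follows that $J_*=\max(J_1,J_2)$. We claim that whenever
$\hat J\ge0$,
\begin{equation}
J_n\ge\hat J+\gamma\quad\text{and}\quad a_n^2\ge p/25\qquad
\text{for $n=1$ or for $n=2$.}
\label{parent}
\end{equation}
If $p>1/25$, take the droplet with $J_n=J_*$, and use $a_n^2\ge p^2$. If
$p\le1/25$, take $n=1$. Then $a_1^2\ge p$, and (\ref{Jmerge}) gives
$\hat J\le0.84\le b-\gamma\le J_1-\gamma$.

We can now write down the weighted cost. Let
\begin{equation}
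F=\sum_im_i^2\,\psi(J_i),\qquad
\psi(J)=\int_0^2(J-s)_+\,w(s)\,ds,\qquad w(s)=(2-s)\,e^{50s/\gamma}.
\end{equation}
{\it No merger increases $F$.} To see this, put
\[
E(s)=a_1^2(J_1-s)_++a_2^2(J_2-s)_+,\qquad G(s)=E(s)-(J-s)_+ .
\]
The fall of $F$ is $(\pi r^2)^2\int_0^2Gw\,ds$. By (\ref{Jmerge}),
$J-s\le E(s)+2p(\hat J-s)$, and so
\[
G(s)\ge\min\{E(s),\ 2p(s-\hat J)\}.
\]
In particular $G\ge0$ for $s\ge\hat J$, which settles the case $\hat J\le0$. For
$\hat J>0$, the range $s<\hat J$ contributes at least
\[
-4p\int_0^{\hat J}(\hat J-s)\,e^{50s/\gamma}ds\ \ge\
-p\gamma^2e^{50\hat J/\gamma}/625 .
\]
On the range $\hat J+\gamma/3\le s\le\hat J+2\gamma/3$, which lies below $3/2$,
Eq.~(\ref{parent}) gives $G\ge p\gamma/75$, and
$w\ge\frac12e^{50\hat J/\gamma}$. This range contributes at least
$p\gamma^2e^{50\hat J/\gamma}/450$. The sum is positive, as required. Thus no
cascade can raise $F$, whatever its length or order.

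It remains to estimate the effect of the eddies. The function $\psi$ is convex and
twice continuously differentiable on $[0,\infty)$, with $\psi(0)=0$, and it is
affine for $J\ge2$. So $\psi'$ and $J\psi''$ are bounded, and
$cJ\le\psi(J)\le CJ$ for $J\ge b$. Furthermore
\[
m_i^2J_i/\pi=q_i(Z):=\int_{A_i}|Z|^2d\mu+(K-1)m_i|\bar Z_i|^2
\]
is a quadratic form lying between $\int_{A_i}|Z|^2d\mu$ and $K$ times this
integral. Therefore
\begin{equation}
c\|Z\|^2\le F\le C\|Z\|^2,\qquad\sum_im_i^2\le CF .
\label{coercive}
\end{equation}
By the Cauchy--Schwarz inequality for $q_i$, the second derivative of $F$ in a
direction $W$ is at most
$\sum_i[2\pi\psi'(J_i)+4\pi J_i\psi''(J_i)]\,q_i(W)\le C\|W\|^2$, at every $Z$.

An eddy changes $Z$ on $A_i$ by
\[
W=1_{\lambda\ge\ell}\,[\Delta(Y)-\Delta(x_i)]
+(1_{\lambda\ge\ell}-1_{\lambda\ge r_i})\,\Delta(x_i).
\]
Since $\int W\,d\nu=0$, the linear term in the change of $F$ averages to zero. By
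(\ref{eddy}), the drift of $F$ is then at most
\[
C\int\|W\|^2d\nu\le CD\Big[\frac{\|Z\|^2}{\ell^2}+\sum_im_i\Big|\ln\frac\ell{r_i}\Big|\Big]
\le CD\Big[\frac F{\ell^2}+\ell S\Big].
\]
Here we used $|\ln(\ell/r)|\le r^2/\ell^2+\ell/r$ and (\ref{coercive}). Before any
move, $\av F\le C\ell_0^2L^2$. For $\ell\le L$, Eq.~(\ref{Sbound}) gives
$D\ell\int_0^t\av S\,dt'\le C\ell^2L^2$. As $Dt/\ell^2=1$, Gronwall's inequality
yields
\begin{equation}
\av{F(t)}\le C\ell^2L^2 .
\label{Fbound}
\end{equation}
Equations (\ref{Sbound}), (\ref{coercive}) and (\ref{Fbound}) give both upper
bounds in (\ref{T1}). Both lower bounds then follow from H\"older's inequality,
$\phi L^2/\pi=\av{\sum r_i^2}\le\av S^{2/3}\av{\sum r_i^4}^{1/3}$.

We now deduce the behaviour of the correlation function, dropping the argument
$t$. We have $g(0)=\phi(1-\phi)$. The difference $n(r)=g(0)-g(r)$ is $L^{-2}$
times the mean area of the droplet phase left uncovered by its own translate
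through a distance $r$. This is subadditive in the translation. A single disc
leaves an area at most $2r_ir$ uncovered. By (\ref{T1}), therefore,
\begin{equation}
|n(r)-n(r')|\le n(|r-r'|)\le C|r-r'|/\ell .
\label{lip}
\end{equation}
This gives the upper bound in (\ref{T3}). It also shows that $g\ge g(0)/2$ on
$[0,c\ell]$, so that $R\ge c\ell$.

To bound $R$ from above, suppose that $g\ge0$ on $[0,\rho]$, with
$\rho=\Lambda\ell$ and $\Lambda\ge1$. The Fourier transform of
$\ln_+(\rho/|\xi|)$ in the plane is $2\pi[1-\mathcal J_0(k\rho)]/k^2$, where
$\mathcal J_0$ is the Bessel function. It is at most $C\min(\rho^2,k^{-2})$. In
terms of the Fourier coefficients $\chi_k=L^{-2}\int\chi\,e^{-ik\cdot x}d^2x$,
\begin{equation}
c\ell^2\ln\Lambda\le\int_0^\rho g(r)\ln(\rho/r)\,r\,dr
\le C\sum_{k\ne0}\av{|\chi_k|^2}\min(\rho^2,k^{-2}).
\label{zero}
\end{equation}
Write $\chi-\phi=(\chi-\tilde f)+(\tilde f-\phi)$, where
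$\tilde f=f\circ Y^{-1}$. Since $|\tilde f-\phi|\le\delta$, the second part
contributes at most $C\rho^2\delta^2$ to the right side.

For the first part we use Loeper's inequality \cite{Loeper}, in the form of
Theorem 5 of Ref.~\cite{Peyre}. On a flat torus, two densities of equal mass which
are bounded by one satisfy
$\|\chi-\tilde f\|_{\dot H^{-1}}\le W_2(\chi,\tilde f)$. Here $W_2^2$ is the least
cost of transporting one density to the other, with squared distance as the cost.
Send each point $Y(y)$, $y\in A_i$, to a uniform random point of disc $i$. This
shows that $W_2^2\le\|Z\|^2+\frac12\sum_im_ir_i^2\le CF$. Hence
$\sum_{k\neq0}|(\chi-\tilde f)_k|^2/k^2\le CF/L^2$, and (\ref{Fbound}) turns
(\ref{zero}) into
\[
\ln\Lambda\le C_1(1+\Lambda^2\delta^2),
\]
with $C_1$ independent of $\Lambda$ and $\delta$. We now fix
$\Lambda=e^{3C_1}$ and require $\delta\le1/\Lambda$. The last inequality is then
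false, so $g$ has a zero below $\Lambda\ell$. This proves (\ref{T2}).

Finally, let $r\le c\ell$ and $q=\lceil R/r\rceil\le2R/r$. Subadditivity and
(\ref{lip}) give $g(0)=n(R)\le q\,n(r)+Cr/\ell$. If $c$ is small, the last term is
at most $g(0)/2$, and so $n(r)\ge g(0)\,r/4R$. Together with (\ref{T2}), this is
the lower bound in (\ref{T3}). The proof of the theorem is complete.

The restriction on $\phi$ cannot be relaxed by much. Let
$\pi/(4\sqrt2)<\phi<\pi/4$. Choose integers $k_1,k_2\ge2$ with $k_2/k_1$ slightly
less than $4\phi/\pi$. Put equal discs of total area $\phi L^2$ on a rectangular
lattice with spacings $s_1=2^{-n}L/k_1$ and $s_2=2^{-n}L/k_2$. Their diameter $2r$
then slightly exceeds $s_1$, and $2r<s_2<2\sqrt2\,r$. Displace the discs of each
row alternately up and down, by the small amount that makes neighbours just touch.
No two discs now overlap. Using one rectangle for each pair of neighbours, the
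state is $(0,\ell_0)$-mixed with $\ell_0$ of order $2^{-n}L$.

Merge these pairs. The result is a lattice with spacings $2s_1,s_2$, made of discs
of diameter $2\sqrt2\,r>s_2$. These overlap along the columns, and may be merged
in pairs again. We obtain the undisplaced lattice magnified by two, whose discs
overlap along the rows, and the process repeats. After $2n$ rounds, still at
$t=0$, only $k_1k_2$ discs remain. From then on
$\sum_im_i^2/L^2\ge\phi^2L^2/k_1k_2$. At $\ell=\ell_0$, this violates (\ref{T1})
by a factor which diverges with $n$. So the largest threshold for which the
theorem can hold, for all mixed states and all merger rules, lies between
$3/(4\sqrt2)$ and $\pi/(4\sqrt2)$.

The same construction applies to spheres, in cycles of three rounds. It needs
$s_1$ just below $2r$, together with $2r<s_2<2^{1/3}\,2r$ and
$2r<s_3<2^{2/3}\,2r$. These conditions can be met at every volume fraction between
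$\pi/12$ and $\pi/6$, and this interval contains $1/2$. A well-mixed symmetric
droplet state can thus collapse by mergers alone in three dimensions, whereas in
two dimensions it cannot.

To summarize, we have given an MC dynamics with Stokes correlations in which
$R(t)\asymp(k_BTt/\eta)^{1/2}$ is a theorem, at the composition for which
Ref.~\cite{KR} found this exponent numerically. The theorem concerns the droplet
scheme defined here, and not the tethered algorithm of that paper. It does not
determine the amplitude or the full scaling function. The scheme has no inertia,
and so says nothing about the $t^{2/3}$ regime or the velocity autocorrelation. It
also omits lubrication forces and the capillary flow set up by each merger. That
flow can induce further mergers \cite{Tanaka,NBG}, and it gives linear growth in
lattice Boltzmann simulations of 50-50 droplet states \cite{WC}. Nikolayev,
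Beysens and Guenoun \cite{NBG} distinguished this hydrodynamic chain reaction from
a purely geometric one. Our result shows that, in a symmetric planar mixture,
thermal flow and geometric cascades together cannot outrun $t^{1/2}$. Whether the
bound survives capillary flow at lower area fractions remains open, as does the
exact position of the threshold.

\end{document}
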